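\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Gal}{Gal}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}

\begin{document}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\PP{{\mathcal P}}
\def\z{{\mathbf z}}
\renewcommand{\theenumi}{\alph{enumi}}

\title[Ideals of higher degree contribute little]{Ideals of higher
degree contribute little to the height: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polynomial over a number field $k$, with nonzero constant
term.  Levin and McKinnon proved that primes of degree greater than
one account for a negligible part of $f(u)$ as $u$ runs over the
$S$-units of $k$ outside finitely many cosets.  In this note we give a
short proof of their theorem directly from the Subspace Theorem,
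without quoting any bound for greatest common divisors.  The proof
also identifies the cosets.  They are given by the equations
$\sigma(u/\theta)=(u/\theta)^{\pm1}$, where $\theta$ is a root of $f$
and $\sigma$ is a Galois automorphism that is not the identity on $k$.
\end{abstract}

\maketitle

\section{Introduction}

If a prime ideal above $p$ has degree greater than one, then it has at
least $p^2$ residue classes, and so it should seldom divide a given
value of a polynomial.  Levin and McKinnon \cite[Theorem~2.1]{LM}
confirmed this expectation for values at $S$-units.  They deduced
their theorem from a bound of Corvaja and Zannier for greatest common
divisors \cite[Proposition~4]{CZ}, which grew out of the estimate for
$\gcd(a^n-1,b^n-1)$ in \cite{BCZ}.

Our aim is to give a simpler proof, one that includes the necessary
estimate for greatest common divisors.  In Section~\ref{secmain} we
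divide the unit $u$ by a root of $f$ and compare the quotient $x$ with
a conjugate $y$.  Since $x$ and $y$ have the same height, we need only
one fact, Lemma~\ref{key}: with finitely many exceptions, $x-1$ and
$y-1$ have a large common divisor only if $y=x^{\pm1}$.  The
exceptional cosets can therefore be written down in advance.  There
are no unknown translates of subtori to compute or classify, and the
two kinds of coset are handled together.

We prove Lemma~\ref{key} in Section~\ref{secgcd}.  As a statement it
is not new, since it follows from \cite[Proposition~2]{CZ}.  The proof
there applies the Subspace Theorem to truncated expansions of
$(x^j-1)/(y-1)$, and also uses Ridout's theorem, Lang's theorem on
curves in tori, and an analysis of four cases.  We apply the Subspace
Theorem to the differences of the monomials $x^iy^j$, subtracting the
smallest monomial at each place.  This idea comes from Levin
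\cite{Le}, who reduces modulo an ideal to a basis of monomials that
are as small as possible at the given place.  (Wang and Yasufuku
\cite{WY} give another approach, through a theorem of Ru and Vojta.)
For the ideal of the point $(1,1)$ the basis is a single monomial, so
no estimates for Hilbert functions arise.  Moreover, one inequality,
\eqref{local}, serves at every place, so the places where $x$ or $y$
may fail to be a unit need no separate approximation theorem.  We
finish with the standard argument for unit equations \cite{Ev,PS},
which is short enough to give in full.

The use of decomposition groups in Section~\ref{secmain} is taken from
\cite{LM}, and the descent of a Galois-stable ideal appears in the
elliptic part of that paper.  We do not treat the conditional elliptic
analogue; for the case of Vojta's Conjecture that it assumes, see the
recent preprint \cite{Le2}.

\section{Main Theorem}\label{secmain}

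Suppose that $u$ is congruent to a root $\theta$ of $f$ modulo a prime
of degree greater than one.  A Frobenius automorphism $\sigma$ then
gives a second congruence, so that $u/\theta$ and $\sigma(u/\theta)$
are both congruent to $1$.  If $\sigma(u/\theta)=(u/\theta)^{\pm1}$,
the second congruence merely repeats the first.  The theorem says that
this accounts for all but finitely many of the $u$ for which such
primes contribute much to $f(u)$.

Our notation, which extends that of \cite{LM}, is collected here.

\medskip
\noindent
\begin{tabular}{lp{0.77\textwidth}}
$k$ & Number field of degree $d>1$\\
$L$ & Galois closure of $k/\Q$\\
$S$ & Finite set of places of $k$, including the archimedean ones\\
$\O_{k,S}$, $\O_{k,S}^*$ & The $S$-integers and the $S$-units of $k$\\
$f$ & Nonconstant polynomial over $\O_k$ with $f(0)\neq0$\\
$f_i$ & The monic irreducible factors of $f$ over $L$\\
$J(f(u))$ & The part of the ideal $f(u)\O_{k,S}$ supported on primes
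of residue degree greater than one over $\Q$\\
$N(I)$ & Absolute norm of an ideal $I$\\
$H$, $h$ & Absolute multiplicative and logarithmic Weil heights\\
$\tau$ & The map $u\mapsto u^{-1}$\\
$\O_{k,S}^{*\phi}$ & The group of $u\in\O_{k,S}^*$ with $\phi(u)=u$\\
$K$ & Smallest Galois extension of $\Q$ containing $k$ and the roots
of $f$\\
$G$ & The nonempty set $\Gal(K/\Q)\setminus\Gal(K/k)$
\end{tabular}
\medskip

For a root $\theta$ of $f$, an element $\sigma\in G$ and a sign
$e=\pm1$, put
\[
T(\theta,\sigma,e)=\{u\in\O_{k,S}^*\mid\sigma(u/\theta)=(u/\theta)^e\},
\]
and let $T$ be the union of these finitely many sets.

\begin{thm}[Levin, McKinnon]\label{main}
For each $\epsilon>0$ there is a finite set $S'$ of places of $L$ such
that every $u\in\O_{k,S}^*$ has at least one of the following
properties:
\begin{enumerate}
\item\label{small} $N(J(f(u)))<H(u)^\epsilon$;
\item\label{descent} $f_i(u)\O_{L,S'}=\alpha\O_{L,S'}$ for some $i$
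and some $\alpha$ in a proper subfield of $L$ that does not contain
$k$.
\end{enumerate}
Property \eqref{small} holds for all but finitely many $u\notin T$.
Furthermore,
\[
T=\bigcup_{j=1}^{m'}u_j\O_{k,S}^{*\sigma_j}\ \cup
\bigcup_{j=m'+1}^{m}u_j\O_{k,S}^{*\sigma_j\tau}
\]
for effectively computable $u_j\in\O_{k,S}^*$ and
$\sigma_j\in\Gal(L/\Q)\setminus\Gal(L/k)$.
\end{thm}

We regard \eqref{small} as false when $f(u)=0$.  Such a $u$ lies in
$T$, as one sees by taking $\theta=u$.  The statement is slightly
stronger than the one in \cite{LM}, because $T$ is explicit and does
not depend on $\epsilon$.  As in \cite{LM}, the finitely many
exceptions outside $T$ are not determined effectively.

We normalize the absolute values of $K$ so that the product formula
holds and $H(x)=\prod_v\max\{1,|x|_v\}$.  For $x,y\in K^*$, set
\[
\delta_v(x,y)=\min\bigl\{1,\max\{|x-1|_v,|y-1|_v\}\bigr\}
\]
if $v$ is finite, and $\delta_v(x,y)=1$ if $v$ is archimedean.  Let
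$\Delta(x,y)=\prod_v\delta_v(x,y)$.  For rational integers $x,y>1$,
this is $1/\gcd(x-1,y-1)$.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a finite set $\Sigma$ of places of $K$, including the archimedean
ones, such that all conjugates of the roots of $f$ and of the elements
of $\O_{k,S}^*$ are $\Sigma$-units.

Let $W$ be the set of places of $K$ above the primes of $\O_{k,S}$ of
degree greater than one.  Let $v\in W$, and let $\sigma$ be an element
of its decomposition group over $\Q$ that induces the Frobenius map on
the residue field.  That map is not the identity on the residue field
of $k$, so $\sigma\in G$.  Since $\sigma$ fixes $v$, we have
$|x-1|_v=|\sigma(x)-1|_v$, and hence
$|x-1|_v\geq\delta_v(x,\sigma(x))$, for all $x\in K^*$.  Now write
$f(u)=f(0)\prod_\theta(1-u/\theta)$, counting roots with multiplicity.
As every $\delta_v$ is at most $1$, we obtain for $u\notin T$
\begin{equation}\label{reduction}
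N(J(f(u)))^{-1/d}=\prod_{v\in W}|f(u)|_v\geq
\frac{1}{H(f(0))}\prod_\theta\prod_{\sigma\in G}
\Delta\bigl(u/\theta,\sigma(u/\theta)\bigr).
\end{equation}
The factors on the right are bounded by the following lemma, which is
proved in Section~\ref{secgcd}.

\begin{lem}\label{key}
Let $\eta>0$.  Only finitely many pairs $(x,y)$ of $\Sigma$-units
satisfy
\[
H(x)=H(y),\qquad y\notin\{x,x^{-1}\},\qquad\Delta(x,y)\leq H(x)^{-\eta}.
\]
\end{lem}

Conjugates have equal heights, so for $u\notin T$ each pair in
\eqref{reduction} meets the first two conditions.  Take
$\eta=\epsilon/(2d|G|\deg f)$.  Since $H(u/\theta)\leq H(u)H(\theta)$,
the lemma and \eqref{reduction} give $N(J(f(u)))\ll H(u)^{\epsilon/2}$
for all but finitely many $u\notin T$.  By Northcott's theorem, the
set $E$ of those $u\notin T$ for which \eqref{small} fails is finite.

Next, $T(\theta,\sigma,e)$ is the fibre over
$\sigma(\theta)\theta^{-e}$ of the homomorphism
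\[
\O_{k,S}^*\longrightarrow\O_{K,\Sigma}^*,\qquad
u\longmapsto\sigma(u)u^{-e}.
\]
It is therefore empty or a coset of the kernel.  The kernel is
$\O_{k,S}^{*\sigma}$ if $e=1$ and $\O_{k,S}^{*\sigma\tau}$ if $e=-1$,
and here $\sigma$ may be replaced by its restriction to $L$.
Generators and relations for both unit groups are computable
\cite[\S7.4]{Co}.  Deciding whether the fibre is empty, and finding a
point of it if not, is thus linear algebra over $\Z$.  This proves the
assertions about $T$.

It remains to prove \eqref{descent} for $u\in E\cup T$.  Choose a
positive integer $q$ divisible by the rational primes that lie below
$\Sigma$ or ramify in $L$, and put $R=\O_L[1/q]$.  Since $E$ and class
groups are finite, we may replace $q$ by a multiple so that
$f_1(u)\in R^*$ for all $u\in E$, and so that $\O_F[1/q]$ is a
principal ideal domain for every subfield $F$ of $L$.  Let $S'$ consist
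of the archimedean places of $L$ and those dividing $q$, so that
$R=\O_{L,S'}$.  For $u\in E$, property \eqref{descent} holds with
$\alpha=1\in\Q$.

Let $u\in T(\theta,\sigma,e)$, let $f_i$ be the minimal polynomial of
$\theta$ over $L$, and let $F$ be the fixed field of $\sigma$ in $L$.
Then $F$ does not contain $k$.  If $f_i(u)=0$, take $\alpha=0$.
Otherwise put $x=u/\theta$.  As $\sigma(x-1)$ is either $x-1$ or
$-x^{-1}(x-1)$, the quotient $\sigma(u-\theta)/(u-\theta)$ is a
$\Sigma$-unit.  The norm from $K$ to $L$ commutes with $\sigma$,
because $L/\Q$ is Galois, and it sends $u-\theta$ to
$f_i(u)^{[K:L(\theta)]}$.  Hence a positive power of
$\sigma(f_i(u))/f_i(u)$ lies in $R^*$, and so the ideal $f_i(u)R$ is
stable under $\sigma$.  Since $\sigma$ generates $\Gal(L/F)$, all
primes of $R$ above a given prime of $\O_F[1/q]$ occur in this ideal
with the same exponent.  They are unramified, so $f_i(u)R$ is extended
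from an ideal of $\O_F[1/q]$.  Any generator $\alpha$ of that ideal
satisfies \eqref{descent}.
\end{proof}

The result of \cite{LM} on cyclic groups can be read off from the
equations for $T$.

\begin{cor}
Let $\epsilon>0$ and $a\in\O_{k,S}^*$.  Suppose that neither
$\sigma(a)/a$ nor $\sigma(a)a$ is a root of unity for any
$\sigma\in G$.  Then $N(J(f(a^n)))<H(a^n)^\epsilon$ for all but
finitely many $n\in\Z$.
\end{cor}

\begin{proof}
If $a^n$ and $a^{n'}$ both lie in $T(\theta,\sigma,e)$, then
$(\sigma(a)a^{-e})^{n-n'}=1$, so $n=n'$.  The hypothesis also makes
the powers of $a$ distinct, so Theorem~\ref{main} applies.
\end{proof}

\begin{exm}
Let $k$ be quadratic and $f(x)=x+1$.  Then $\theta=-1$ and $G$ has one
element.  The sign $e=1$ gives the rational $S$-units, and $e=-1$ gives
the $S$-units of norm one.  For $k=\Q(\sqrt5)$, the second group
contains the even powers of the golden ratio, which produce the
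Fibonacci example of \cite{LM}.
\end{exm}

\section{Common Divisors}\label{secgcd}

For a nonzero $\z\in K^r$, write $\|\z\|_v=\max_i|z_i|_v$ and
$H(\z)=\prod_v\|\z\|_v$.  We use the Subspace Theorem in the following
form.

\begin{thm}[Schmidt, Schlickewei]\label{subspace}
Let $r\geq2$ and $C>0$.  For each $v\in\Sigma$, let
$\ell_{v,1},\ldots,\ell_{v,r}$ be linearly independent linear forms
over $K$ in $Z_1,\ldots,Z_r$.  Then the nonzero $\z\in K^r$ with
\[
\Pi(\z):=\prod_{v\in\Sigma}\prod_{i=1}^r|\ell_{v,i}(\z)|_v\cdot
\prod_{v\notin\Sigma}\|\z\|_v^r\leq\frac{C}{H(\z)}
\]
lie in finitely many proper subspaces of $K^r$.
\end{thm}

The usual statement \cite[Theorem~7.2.2]{BG}, multiplied through by
$H(\z)^r$, gives this conclusion for the inequality
$\Pi(\z)<H(\z)^{-1/2}$.  The remaining vectors have $H(\z)\leq C^2$,
and so lie on finitely many lines.

\begin{proof}[Proof of Lemma~\ref{key}]
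Suppose that $\PP$ is an infinite set of such pairs.  By Northcott's
theorem, $H(x)$ is unbounded on every infinite subset of $\PP$.  Fix
an integer $n\geq4/\eta$, and list the monomials $x^ay^b$ with
$0\leq a,b\leq n$ as $m_0=1,m_1,\ldots,m_r$.  Then $r=n^2+2n$, so
$\eta r\geq4n$.  After passing to an infinite subset of $\PP$, we may
assume that for each $v\in\Sigma$ the numbers $|m_i|_v$ are in the
same order for all pairs.

Write $\delta_v=\delta_v(x,y)$ and $c_v=\max\{1,|2|_v\}$, so that
$\prod_vc_v=2$.  If $\delta_v<1$, then $v$ is finite and
$\{t\in K\mid|t-1|_v\leq\delta_v\}$ is a group of $v$-adic units
containing $x$ and $y$.  Thus
\begin{equation}\label{group}
|x^ay^b-1|_v\leq\delta_v\qquad
\text{for all $a,b\in\Z$, if $\delta_v<1$.}
\end{equation}
Using \eqref{group} when $\delta_v<1$ and the triangle inequality when
$\delta_v=1$, we find that at every place
\begin{equation}\label{local}
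|m_i-m_j|_v\leq c_v\delta_v\max\{|m_i|_v,|m_j|_v\}.
\end{equation}

We first find a linear relation among the monomials.  Let
\[
\z=(m_1-1,\ldots,m_r-1).
\]
This vector is nonzero because $x\neq y$, and $H(\z)\leq2H(x)^{2n}$.
For $v\in\Sigma$, let $m_j$ be the smallest monomial at $v$.  Take the
$r$ forms $Z_i-Z_j$ with $0\leq i\leq r$ and $i\neq j$, where $Z_0$
means $0$.  Their span contains every coordinate, so they are
independent.  By \eqref{local}, the factor of $\Pi(\z)$ at $v$ is
\[
\prod_{i\neq j}|m_i-m_j|_v\leq(c_v\delta_v)^r\,
\frac{|m_0m_1\cdots m_r|_v}{\min_i|m_i|_v}.
\]
For $v\notin\Sigma$ all the $|m_i|_v$ equal $1$, and \eqref{local}
gives the same bound for the factor $\|\z\|_v^r$.  Also
\[
\prod_v\frac{1}{\min_i|m_i|_v}=H(x^{-1})^nH(y^{-1})^n=H(x)^{2n}.
\]
The product formula now yields
\[
\Pi(\z)\leq2^r\Delta(x,y)^rH(x)^{2n}\leq2^rH(x)^{-2n}
\leq\frac{2^{r+1}}{H(\z)}.
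\]
By Theorem~\ref{subspace}, some fixed nontrivial $K$-linear relation
among $m_0,\ldots,m_r$ holds for infinitely many pairs in $\PP$.

Among all relations with this property, choose one with the fewest
terms, and keep only the pairs that satisfy it.  Write it as
\[
w_0=\lambda_1w_1+\cdots+\lambda_sw_s,
\]
where the $w_i$ are distinct members of our list of monomials,
$\lambda_i\in K^*$, and $s\geq1$.  Suppose that $s\geq2$, and now let
$\z=(w_1,\ldots,w_s)$.  At $v\in\Sigma$ take the coordinate forms, but
replace the one that is largest at $\z$ by $\sum_i\lambda_iZ_i$.  These
forms are independent, and they contribute
$|w_0w_1\cdots w_s|_v/\|\z\|_v$ to $\Pi(\z)$.  As the $w_i$ are
$\Sigma$-units, $\Pi(\z)=1/H(\z)$.  Theorem~\ref{subspace} then gives a
relation among $w_1,\ldots,w_s$ for infinitely many pairs, contrary to
minimality.  So $s=1$, which means that $x^ay^b$ is constant on $\PP$
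for some fixed integers $a,b$, not both zero.

It follows that $|a|h(x)=|b|h(y)+O(1)$.  Since $h(x)=h(y)$ is
unbounded, we have $a=-eb$ with $e=\pm1$ and $b\neq0$.  Thus
$(yx^{-e})^b$ is constant, and $yx^{-e}$ takes a single value $\gamma$
on an infinite subset of $\PP$.  By hypothesis $\gamma\neq1$.  On this
subset, \eqref{group} gives
\[
H(x)^{-\eta}\geq\Delta(x,y)\geq\prod_v\min\{1,|\gamma-1|_v\}
=\frac{1}{H(\gamma-1)}.
\]
So $H(x)$ is bounded there, a contradiction.
\end{proof}

\end{document}
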